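\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Pot}{\mathcal V}

\title[Monotonicity of the period by rearrangement and scaling]{Monotonicity of the period of a quasilinear equation by rearrangement and scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34C25, 35J92 (primary), 34C15 (secondary)}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Dolbeault, Garc\'ia-Huidobro and Man\'asevich on a $p$-Laplace equation with two competing powers $2<p<q$: the minimal period of the positive periodic solutions increases from $0$ to $+\infty$ with the energy. In a logarithmic variable, the depth of the potential well is an explicit concave function of the square of its width. A scaling inequality follows, which gives the monotonicity and both limits. The period is not differentiated and all values of $q$ are treated at once. The monotonicity theorem of Yagasaki for $p=2$ is included.
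\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

This paper is concerned with the \emph{minimal period} of the positive periodic solutions of
\begin{equation}\label{Eq}
\big(\phi_p(w')\big)'+\phi_q(w)-\phi_p(w)=0\,,
\end{equation}
where $1<p<q$, $\phi_p(s)=|s|^{p-2}s$, and both $w$ and $\phi_p(w')$ are required to be of class $C^1$. Let
\[
p':=\frac p{p-1}\,,\quad E_*:=\frac1p-\frac1q\quad\mbox{and}\quad\Pot(w):=\frac{w^q}q-\frac{w^p}p+E_*\,.
\]
Each positive solution has a constant \emph{energy} $E=|w'|^p/p'+\Pot(w)$. The potential $\Pot$ decreases from $E_*$ to $0$ on $[0,1]$ and then increases to $+\infty$. For $E\in(0,E_*)$, the equation $\Pot(w)=E$ therefore has two positive roots $w_1<1<w_2$, and they are simple. A positive solution with this energy has $w'=0$ only when it reaches one of the roots. There $w'$ changes sign, because $(\phi_p(w'))'=-\Pot'(w_i)\neq0$. Hence the solution oscillates between $w_1$ and $w_2$, with minimal period
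\begin{equation}\label{Period}
T(E)=2\int_{w_1}^{w_2}\Big(p'\,\big(E-\Pot(w)\big)\Big)^{-1/p}\,dw\,.
\end{equation}
The integral is finite since the roots are simple and $p>1$.

Our goal is an elementary proof of the following result. For $p>2$, it is the main result of Dolbeault, Garc\'ia-Huidobro and Man\'asevich \cite[Theorem~1.3]{DGM}. Throughout the paper, \emph{increasing} means strictly increasing.

\begin{theorem}\label{Thm:Main}
Assume that $2\le p<q$. Then $T$ is increasing on $(0,E_*)$ and $\lim_{E\to(E_*)_-}T(E)=+\infty$. If $p>2$, then we also have $\lim_{E\to0_+}T(E)=0$.
\end{theorem}

\noindent The idea is to label the orbits by $L=\log(w_2/w_1)$. The energy turns out to be an explicit increasing function of $L$, and we show that $L^{2/p-1}\,T$ increases with $L$ for every $p>1$.

Equation~\eqref{Eq} originates in an interpolation inequality on the circle, see~\cite{DGM2020}. For $p=2$, the monotonicity of $T$ is due to Miyamoto and Yagasaki~\cite{MY} when $q$ is an integer and to Yagasaki~\cite{Y} in general, and Benguria, Depassier and Loss~\cite{BDL} found a shorter argument. These works use Chicone's criterion~\cite{Ch}, that is, the convexity of $\Pot/(\Pot')^2$. For $p>2$, the proof in~\cite{DGM} separates the cases $q=2p$, $q>2p$ and $q<2p$. The last one requires a continuation argument in $q/p$ and a polynomial elimination.

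The closest earlier work, and the simplest previous proof that we know of, is by Garc\'ia-Huidobro, Man\'asevich and Novoa \cite[Theorem~4.1]{GMN}. They prove a criterion of Chicone type by differentiating the period. They then check it for $q\ge2p$ through the convexity of two auxiliary functions, and reduce $q<2p$ to that range by a \emph{power inversion}. They also show that $T$ has a unique critical point if $1<p<2$, as do Liu, Liu and Tian~\cite{LLT}. We consider neither that question nor general potentials. In exchange, our proof needs no monotonicity criterion, no derivative of the period, no case distinction and no separate asymptotic analysis. The only result that we quote is Euler's product \cite[4.5.68]{AS},
\begin{equation}\label{Euler}
\sinh r=r\,\prod_{n\ge1}\Big(1+\frac{r^2}{n^2\pi^2}\Big)\quad\forall\,r\in\R\,.
\end{equation}

Several of the ideas are borrowed. It is classical that a period depends on a potential well only through its width: see \cite[\S12]{LL} and, for the $p$-Laplace operator, \cite{BBLT} and \cite[Proposition~2.2]{GMN}. A logarithmic variable and hyperbolic functions appear in~\cite{BDL}. Andrews~\cite{An} uses the ratio of the extreme values of a solution as the parameter in a related period problem. Comparing periods after scaling the amplitude is the usual argument for soft springs, see for instance~\cite{Op}. What we have not found in the literature is the use of the width of the well $G$ of Lemma~\ref{Lem:Log} in place of that of $\Pot$, together with the concavity property of Lemma~\ref{Lem:Width}.

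In Section~\ref{Sec:Period} we rewrite the period in terms of an explicit even potential. The scaling inequality and Theorem~\ref{Thm:Main} are proved in Section~\ref{Sec:Proof}. Appendix~\ref{App}, which is not needed for the proof, relates the argument to those of~\cite{DGM,GMN}.

\section{A symmetric expression of the minimal period}\label{Sec:Period}

In this section we only assume that $1<p<q$.

\subsection{Notations and change of variables}

Let us set
\[
a:=\frac pq\,,\quad b:=1-a\quad\mbox{and}\quad G(x):=\log\big(a\,e^{bx}+b\,e^{-ax}\big)\quad\forall\,x\in\R\,.
\]
The function $e^G$ is strictly convex, tends to $+\infty$ as $x\to\pm\infty$, and has its minimum $1$ at $x=0$. Thus $\{G<h\}$ is a nonempty bounded open interval if $h>0$, and it is empty otherwise. We also define
\[
h(E):=-\,b\,\log\Big(1-\frac E{E_*}\Big)\quad\mbox{and}\quad C:=\frac2q\,(p-1)^{1/p}\,.
\]
The map $E\mapsto h(E)$ is an increasing bijection from $(0,E_*)$ onto $(0,+\infty)$.

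\begin{lemma}\label{Lem:Log}
If $E\in(0,E_*)$ and $h=h(E)$, then
\[
T(E)=C\int_{\{G<h\}}\big(1-e^{G(x)-h}\big)^{-1/p}\,dx\,.
\]
\end{lemma}

\begin{proof}
Let $\kappa:=1-E/E_*$, so that $p\,(E_*-E)=b\,\kappa$ and $\kappa^b=e^{-h}$. We define $x$ by $w^q=\kappa\,e^x$. Then $w^{q-p}=\kappa^b\,e^{bx}$ and $\kappa\,w^{-p}=\kappa^b\,e^{-ax}$, which gives
\[
p\,\big(E-\Pot(w)\big)=w^p\,\big(1-a\,w^{q-p}-b\,\kappa\,w^{-p}\big)=w^p\,\big(1-e^{G(x)-h}\big)\,.
\]
In particular, $w\mapsto x$ maps $(w_1,w_2)$ onto $\{G<h\}$. It remains to insert this identity and $dw/w=dx/q$ into~\eqref{Period}.
\end{proof}

\subsection{The width of the well}

We do not try to solve $G(x)=h$. Instead, we compute $h$ from the distance between the two roots.

\begin{lemma}\label{Lem:Width}
There is an increasing concave bijection $F$ of $[0,+\infty)$ onto itself such that, for every $h>0$, the half-length $r$ of the interval $\{G<h\}$ satisfies $h=F(r^2)$.
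\end{lemma}

\begin{proof}
Let us write $\{G<h\}=(m-r,m+r)$. The difference and the sum of the two equations $e^{G(m\pm r)}=e^h$ give
\begin{gather*}
a\,e^{bm}\sinh(br)=b\,e^{-am}\sinh(ar)=:N\,,\\
e^h=N\,\big(\coth(br)+\coth(ar)\big)=\frac{N\,\sinh r}{\sinh(ar)\,\sinh(br)}\,,
\end{gather*}
where we used $a+b=1$. We eliminate $m$ by taking the first expression of $N$ to the power $a$ and the second one to the power $b$:
\[
N=N^a\,N^b=\big(a\,\sinh(br)\big)^a\,\big(b\,\sinh(ar)\big)^b\,.
\]
Therefore
\begin{equation}\label{Depth}
h=a\,\log\frac{a\,\sinh r}{\sinh(ar)}+b\,\log\frac{b\,\sinh r}{\sinh(br)}\,.
\end{equation}
By~\eqref{Euler}, this reads $h=F(r^2)$ with $F:=a\,f_a+b\,f_b$ and
\[
f_c(\tau):=\sum_{n\ge1}\log\frac{n^2\pi^2+\tau}{n^2\pi^2+c^2\,\tau}\quad\forall\,\tau\ge0\,.
\]
For $0<c<1$, the quotient
\[
\frac{n^2\pi^2+\tau}{n^2\pi^2+c^2\,\tau}=\frac1{c^2}\left(1-\frac{(1-c^2)\,n^2\pi^2}{n^2\pi^2+c^2\,\tau}\right)
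\]
is an increasing concave function of $\tau\ge0$. So is its logarithm, and hence so is $F$. Finally, $F$ is onto because $F(0)=0$ and, as we have just seen, every $h>0$ is a value of $F$.
\end{proof}

We can now replace $G$ by its symmetric rearrangement $x\mapsto F(x^2)$.

\begin{corollary}\label{Cor:Period}
The map $E\mapsto\tau:=F^{-1}\big(h(E)\big)$ is an increasing bijection from $(0,E_*)$ onto $(0,+\infty)$, and $T(E)=J(\tau)$ where
\begin{equation}\label{J}
J(\tau):=2\,C\,\sqrt\tau\int_0^1\big(1-e^{-D_t(\tau)}\big)^{-1/p}\,dt\,,\quad D_t(\tau):=F(\tau)-F(t^2\tau)\,.
\end{equation}
In particular, $J(\tau)$ is finite for every $\tau>0$.
\end{corollary}

\begin{proof}
The map $E\mapsto\tau$ is a composition of increasing bijections. By Lemma~\ref{Lem:Width}, the sets $\{x:G(x)<s\}$ and $\{x:F(x^2)<s\}$ have the same finite length for every $s\in\R$. The images of Lebesgue measure under $G$ and under $x\mapsto F(x^2)$ are therefore equal. Since the integrand in Lemma~\ref{Lem:Log} depends on $x$ only through $G(x)$, and since $h(E)=F(\tau)$, we obtain
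\[
T(E)=C\int_{-\sqrt\tau}^{\sqrt\tau}\big(1-e^{F(x^2)-F(\tau)}\big)^{-1/p}\,dx\,.
\]
The substitution $x=t\,\sqrt\tau$ gives~\eqref{J}.
\end{proof}

\section{Proof of the main result}\label{Sec:Proof}

The concavity of $F$ allows us to compare the integrands in~\eqref{J} pointwise.

\begin{lemma}\label{Lem:Scaling}
Let $1<p<q$. For any $\tau>0$ and $k>1$, we have
\[
J(k\,\tau)>k^{\frac12-\frac1p}\,J(\tau)\,.
\]
\end{lemma}

\begin{proof}
Fix $t\in(0,1)$. The slope of a chord of a concave function does not increase when its endpoints move to the right. The interval $[k\,t^2\tau,k\,\tau]$ is $k$ times as long as $[t^2\tau,\tau]$, so that $0<D_t(k\,\tau)\le k\,D_t(\tau)$. Since $s\mapsto1-e^{-s}$ is increasing, strictly concave and zero at $s=0$, it follows that
\[
0<1-e^{-D_t(k\tau)}\le1-e^{-kD_t(\tau)}<k\,\big(1-e^{-D_t(\tau)}\big)\,.
\]
We conclude by taking the power $-1/p$, integrating in $t$ and multiplying by $2\,C\,\sqrt{k\,\tau}$.
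\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
By Corollary~\ref{Cor:Period}, it is enough to study $J$ on $(0,+\infty)$. If $p\ge2$, then $k^{1/2-1/p}\ge1$ for $k>1$, and $J$ is increasing by Lemma~\ref{Lem:Scaling}. The integrand in~\eqref{J} is larger than $1$, so that
\[
J(\tau)\ge2\,C\,\sqrt\tau\to+\infty\quad\mbox{as}\quad\tau\to+\infty\,.
\]
For $\tau<1$, Lemma~\ref{Lem:Scaling} with $k=1/\tau$ gives
\[
0<J(\tau)<\tau^{\frac12-\frac1p}\,J(1)\,,
\]
and the right hand side tends to $0$ as $\tau\to0_+$ if $p>2$.
\end{proof}

\appendix
\section{A comparison with the earlier proofs}\label{App}

The power inversion of \cite[Proposition~3.4]{GMN} replaces $q$ by $pq/(q-p)$. In our variables, it exchanges $a$ and $b$, that is, it changes $G(x)$ into $G(-x)$. The threshold $q=2p$ of~\cite{DGM,GMN} is the case in which $G$ is even. A reflection does not change the width of a well, as the symmetry of~\eqref{Depth} confirms. This is why the sign of $q-2p$ plays no role above.

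For $p>2$, the proofs in~\cite{DGM,GMN} proceed by showing that $T'>0$. This is not part of the statement of \cite[Theorem~1.3]{DGM}, but it also follows from Lemma~\ref{Lem:Scaling}.

\begin{proposition}
If $2\le p<q$, then $E\mapsto E^{\frac1p-\frac12}\,T(E)$ is smooth and increasing on $(0,E_*)$. In particular,
\[
T'(E)\ge\Big(\frac12-\frac1p\Big)\,\frac{T(E)}E\quad\forall\,E\in(0,E_*)\,.
\]
\end{proposition}

\begin{proof}
The energy $E=E_*\,\big(1-e^{-F(\tau)/b}\big)$ is a concave function of $\tau$ which vanishes at $\tau=0$. Hence $\tau/E$ is nondecreasing, and
\[
E^{\frac1p-\frac12}\,T(E)=(\tau/E)^{\frac12-\frac1p}\;\tau^{\frac1p-\frac12}\,J(\tau)
\]
is increasing by Lemma~\ref{Lem:Scaling}. As the roots $w_1$ and $w_2$ are simple, they depend smoothly on $E$, and
\[
E-\Pot\big(w_1+t\,(w_2-w_1)\big)=t\,(1-t)\,g(t,E)
\]
where $g$ is smooth and positive on $[0,1]\times(0,E_*)$. The substitution $w=w_1+t\,(w_2-w_1)$ turns~\eqref{Period} into the integral of a smooth function against the fixed integrable weight $(t\,(1-t))^{-1/p}$, so that $T$ is smooth.
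\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
M.~Abramowitz and I.~A. Stegun (eds.), \emph{Handbook of Mathematical Functions with Formulas, Graphs, and Mathematical Tables}, National Bureau of Standards, Washington, 1964.

\bibitem{An}
B.~Andrews, \emph{Classification of limiting shapes for isotropic curve flows}, J. Amer. Math. Soc. \textbf{16} (2003), 443--459.

\bibitem{BDL}
R.~D. Benguria, M.~C. Depassier and M.~Loss, \emph{Monotonicity of the period of a non linear oscillator}, Nonlinear Anal. \textbf{140} (2016), 61--68.

\bibitem{BBLT}
L.~P. Bonorino, E.~H.~M. Brietzke, J.~P. Lukaszczyk and C.~A. Taschetto, \emph{Properties of the period function for some Hamiltonian systems and homogeneous solutions of a semilinear elliptic equation}, J. Differential Equations \textbf{214} (2005), 156--175.

\bibitem{Ch}
C.~Chicone, \emph{The monotonicity of the period function for planar Hamiltonian vector fields}, J. Differential Equations \textbf{69} (1987), 310--321.

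\bibitem{DGM2020}
J.~Dolbeault, M.~Garc\'ia-Huidobro and R.~Man\'asevich, \emph{Interpolation inequalities in $\mathrm W^{1,p}(\mathbb S^1)$ and carr\'e du champ methods}, Discrete Contin. Dyn. Syst. \textbf{40} (2020), 375--394.

\bibitem{DGM}
J.~Dolbeault, M.~Garc\'ia-Huidobro and R.~Man\'asevich, \emph{Monotonicity of the period and positive periodic solutions of a quasilinear equation}, Bull. Lond. Math. Soc. \textbf{58} (2026), no.~3, e70315; arXiv:2301.01992.

\bibitem{GMN}
M.~Garc\'ia-Huidobro, R.~Man\'asevich and J.~Novoa, \emph{The period function of $p$-Laplacian oscillators: monotonicity and a unique minimum}, preprint (2026), arXiv:2612.02103.

\bibitem{LL}
L.~D. Landau and E.~M. Lifshitz, \emph{Mechanics}, Course of Theoretical Physics, vol.~1, 3rd ed., Pergamon Press, Oxford, 1976.

\bibitem{LLT}
C.~Liu, H.~Liu and R.~Tian, \emph{Period functions of quasilinear equations involving the $p$-Laplace operator}, preprint (2026), arXiv:2612.08582.

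\bibitem{MY}
Y.~Miyamoto and K.~Yagasaki, \emph{Monotonicity of the first eigenvalue and the global bifurcation diagram for the branch of interior peak solutions}, J. Differential Equations \textbf{254} (2013), 342--367.

\bibitem{Op}
Z.~Opial, \emph{Sur les p\'eriodes des solutions de l'\'equation diff\'erentielle $x''+g(x)=0$}, Ann. Polon. Math. \textbf{10} (1961), 49--72.

\bibitem{Y}
K.~Yagasaki, \emph{Monotonicity of the period function for $u''-u+u^p=0$ with $p\in\R$ and $p>1$}, J. Differential Equations \textbf{255} (2013), 1988--2001.

\end{thebibliography}

\end{document}
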